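\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Level curves and discrete conformal maps]
{Level curves of discrete conformal factors and convergence to the Riemann mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Luo, Sun and Wu that the
Riemann mapping of a Jordan domain is a uniform limit of discrete conformal maps
defined by vertex scaling. The proof sums the changes of angles along level
curves of the discrete conformal factor. This yields both the existence of the
discrete maps and the conformality of their limit. No rigidity theorem for
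infinite triangulations and no Delaunay condition is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1987 Rodin and Sullivan \cite{RS} confirmed Thurston's prediction that circle
packings approximate the Riemann mapping. Luo, Sun and Wu \cite{LSW} obtained
the analogous result for a second discretization of conformal geometry, the
vertex scaling of polyhedral metrics. In that setting there is an additional
difficulty. Scaling can destroy the triangle inequalities, so the discrete maps
need not exist. The purpose of this paper is to prove the theorem of
Luo-Sun-Wu, existence included, by an elementary argument.

We first fix the terminology. Let $\T$ be a triangulation of a closed disk with
vertex set $V$. A \emph{PL metric} on $\T$ assigns a length $l(ij)>0$ to every
edge so that the strict triangle inequalities hold in every triangle. Its
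\emph{curvature} $K_i$ is $2\pi$ minus the angle sum at $i$ if the vertex $i$ is
interior, and $\pi$ minus the angle sum if $i$ is on the boundary. For a
triangulated polygon in $\C$, the Euclidean edge lengths form a PL metric
denoted by $l_{st}$.

\begin{definition}[Vertex scaling \cite{Luo}]
For $w\in\R^V$, put $(w*l)(ij)=e^{w_i+w_j}\,l(ij)$. The function $w$ is called a
\emph{discrete conformal factor}.
\end{definition}

Let $\Omega$ be a Jordan domain with distinct boundary points $p,q,r$, and let
$\Delta$ be a closed equilateral triangle whose vertices $A,B,C$ have the same
cyclic order as $p,q,r$. The \emph{Riemann mapping} for $(\Omega,(p,q,r))$ is
the homeomorphism $g:\overline\Omega\to\Delta$ which is conformal in $\Omega$
and takes $p,q,r$ to $A,B,C$.

Its discrete version is defined for a triangulated polygonal disk $(P,\T)$ with
boundary vertices $p,q,r$. Suppose $w*l_{st}$ is a PL metric with
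\begin{equation}\label{target}
K_p=K_q=K_r=\frac{2\pi}{3},\qquad K_i=0\quad\text{at all other vertices.}
\end{equation}
Lay out its triangles one after another in the plane. The resulting map of $P$
is a local homeomorphism in the interior and carries $\partial P$ once around an
equilateral triangle, so by degree it is a homeomorphism onto that triangle.
After a similarity we obtain an orientation preserving homeomorphism
$f:P\to\Delta$ which is linear on each triangle of $\T$ and takes $p,q,r$ to
$A,B,C$. This is the \emph{discrete uniformization map} of
$(P,\T,l_{st},(p,q,r))$. It does not depend on the choice of $w$, by \cite{BPS}.

\begin{theorem}[Luo-Sun-Wu {\cite[Theorem 1.2]{LSW}}]\label{conv}
For every Jordan domain $\Omega\subset\C$ and distinct points
$p,q,r\in\partial\Omega$, there are polygonal disks $\Omega_n$, triangulations
$\T_n$ of $\Omega_n$ by equilateral triangles, and boundary vertices
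$p_n,q_n,r_n$ with the following properties.

(a) $\Omega_n\subset\Omega_{n+1}$, $\bigcup_n\Omega_n=\Omega$, and
$(p_n,q_n,r_n)\to(p,q,r)$.

(b) The discrete uniformization map $f_n$ of
$(\Omega_n,\T_n,l_{st},(p_n,q_n,r_n))$ exists, and it converges uniformly to the
Riemann mapping $g$ for $(\Omega,(p,q,r))$:
$$\sup_{\Omega_n}|f_n-g|\to0\qquad\text{and}\qquad
\sup_{\Delta}|f_n^{-1}-g^{-1}|\to0.$$
\end{theorem}

The proof in \cite{LSW} has two independent parts. For existence, a discrete
power function is built at each corner of the polygon, and the remaining
curvature is removed by a second deformation, controlled by gradient estimates
for discrete harmonic functions. For conformality of the limit, the rigidity of
the infinite hexagonal triangulation is derived from a maximum principle, a
ratio lemma and an analysis of spiral triangulations.

Other rigidity theorems of this kind are due to Wu-Gu-Sun \cite{WGS} and
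Dai-Ge-Ma \cite{DGM}, and Hua-Zhou \cite{HZ} recently removed the Delaunay
hypothesis by an energy method. These results bear on the second part only. The
convergence criterion of Glickenstein-Sidbury \cite{GS} takes non-degeneracy and
local rigidity as hypotheses. B\"ucking \cite{Bu} proved existence and
convergence when the boundary values of $w$ are prescribed in place of the
boundary curvature. Lin-Liu \cite{LL} proved the conjecture of \cite[\S7]{LSW}
on arbitrary equilateral approximations. Their maps are the piecewise projective
ones supplied by the uniformization theorem of \cite{GLSW}, in which the
triangulation is allowed to change.

Here both parts are replaced by one observation. Put $u=-w$. A scaled equilateral
triangle is similar to the triangle with side $e^{u_i}$ opposite the vertex $i$,
so its angles are ordered in the same way as the values of $u$. Hence, whenever a
level curve of $u$ crosses a triangle, the vertices above the level have together
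gained angle. We call this gain the \emph{flux}. The total flux through a level
curve equals the change of curvature on one side of it. For a polygon made of
regular hexagons, the required change is $\pm\pi/3$ at each corner and zero
elsewhere. On a fine triangulation, a nearly degenerate triangle would force a
flux greater than $\pi/3$ through a curve that cuts off at most one corner. So
triangles cannot degenerate, and existence follows by the continuity method.
Integrating the flux over all levels shows that most triangles stay nearly
equilateral, which makes the limit conformal.

Several ingredients have earlier sources. Linear interpolation of the curvature
on a finely subdivided polygon is used in \cite[\S5]{LSW}, and the flux identity
is a nonlinear form of the electrical argument in \cite[\S5.3]{LSW}. The
logarithmic estimate in Lemma \ref{level} is the classical length-area method,
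which \cite[\S5]{LSW} applies to harmonic functions. Lemma \ref{local} is due to
Luo \cite{Luo}. For circle packings, a convergence proof that avoids hexagonal
rigidity was found, by different means, by He-Schramm \cite{HS}. The proof below
quotes only two classical convergence theorems of function theory, both stated in
\S4.

The paper has three further sections. \S2 defines the flux and proves two facts
about scaled triangles. \S3 establishes the existence theorem, and \S4 deduces
Theorem \ref{conv}. The rigidity theorems of \cite{LSW}, and the Delaunay
property of the metrics constructed there, are not part of Theorem \ref{conv}.
They are neither used nor reproved here.

\section{Vertex scaling of equilateral triangles and the flux}

Let $\T$ be a triangulation of a polygonal disk $P$ by equilateral triangles of
side $1$. We use the variable $u=-w$ and extend it linearly over each triangle.
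Thus $u(\tau)$ is an interval for each triangle $\tau$. The length of an
interval $I$ is written $|I|$.

In the triangle $ijk$, the side opposite $i$ has scaled length
$e^{-u_i-u_j-u_k}e^{u_i}$. So the three sides are proportional to
$e^{u_i},e^{u_j},e^{u_k}$. Let $W\subset\R^V$ be the open set of those $u$ for
which $(-u)*l_{st}$ is a PL metric. For $u\in W$, let $\theta_i^\tau$ be the angle
at $i$ of the scaled triangle $\tau$, and put
$$F_i(u)=\sum_{\tau\ni i}\Big(\theta_i^\tau-\frac\pi3\Big)
=K_i(l_{st})-K_i((-u)*l_{st}).$$
The map $F$ takes values in $X=\{x\in\R^V:\sum_i x_i=0\}$.

\begin{lemma}[\cite{Luo}]\label{local}
The map $F:W\cap X\to X$ is a local diffeomorphism.
\end{lemma}

\begin{proof}
Let a dot denote the derivative in a direction $\xi\in X$. In a triangle
$\tau=123$, the Sine Law gives $\xi_i=\dot\theta_i\cot\theta_i+c_\tau$ with
$c_\tau$ independent of $i$. Since $\dot\theta_1+\dot\theta_2+\dot\theta_3=0$,
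$$\sum_{i=1}^3\xi_i\dot\theta_i
=\dot\theta_1^2\cot\theta_1+\dot\theta_2^2\cot\theta_2
+(\dot\theta_1+\dot\theta_2)^2\cot\theta_3.$$
This quadratic form in $(\dot\theta_1,\dot\theta_2)$, familiar from \cite{Ri}, is
positive definite. Indeed, its diagonal entries $\cot\theta_i+\cot\theta_3$ are
positive and its determinant is $\sum_{i<j}\cot\theta_i\cot\theta_j=1$. The sum of
these forms over all triangles is $\sum_i\xi_i\dot F_i$. If $\dot F=0$, then all
$\dot\theta_i^\tau$ vanish, so $\xi$ is constant on every triangle and hence
$\xi=0$. Now apply the inverse function theorem.
\end{proof}

Call $s\in\R$ \emph{regular} if it is not the value of $u$ at a vertex. For
regular $s$, define the \emph{flux} in $\tau$ at level $s$ by
$$J_\tau(s)=\sum_{i\in\tau,\ u_i>s}\Big(\theta_i^\tau-\frac\pi3\Big).$$
Label the vertices of $\tau$ so that $u_1\le u_2\le u_3$, and let $a\le b\le c$
be the opposite sides. Then $\theta_1\le\theta_2\le\theta_3$, and
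\begin{equation}\label{flux}
J_\tau(s)=
\begin{cases}
\pi/3-\theta_1 & \text{if } u_1<s<u_2,\\
\theta_3-\pi/3 & \text{if } u_2<s<u_3,\\
0 & \text{if } s\notin u(\tau).
\end{cases}
\end{equation}

\begin{lemma}\label{positive}
If $s\in u(\tau)$ is regular, then $J_\tau(s)\ge\frac16\min\{1,|u(\tau)|\}$. In
particular, the flux is never negative.
\end{lemma}

\begin{proof}
We have $\theta_1\le\pi/3$ and $\theta_3\ge(\pi-\theta_1)/2$, so
$J_\tau(s)\ge\frac12(\pi/3-\theta_1)$ by (\ref{flux}). Put
$d=|u(\tau)|=\ln(c/a)$. The Cosine Law gives
$$a^2=(c-b)^2+4bc\sin^2(\theta_1/2)\ge4ac\sin^2(\theta_1/2),$$
that is, $2\sin(\theta_1/2)\le e^{-d/2}$. Since $2\sin(x/2)$ has derivative at
most $1$,
$$\frac\pi3-\theta_1\ge1-2\sin\frac{\theta_1}{2}\ge1-e^{-d/2}
\ge\frac13\min\{1,d\}.\qedhere$$
\end{proof}

\section{Existence of discrete uniformization metrics on honeycomb polygons}

A \emph{honeycomb polygon} is a closed topological disk $P\subset\C$ which is a
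union of tiles of a regular hexagonal tiling. The vertices and edges of the
tiling that lie in $\partial P$ are its \emph{corners} and \emph{sides}. A corner
is either \emph{convex}, with angle $2\pi/3$, or \emph{reflex}, with angle
$4\pi/3$. Cut each hexagon into six equilateral triangles and each of these into
$m^2$ equal equilateral triangles. Denote the resulting triangulation of $P$ by
$\T_{(m)}$.

This section proves the following theorem.

\begin{theorem}\label{exist}
Let $P$ be a honeycomb polygon and let $p,q,r$ be distinct convex corners. For
all large $m$, there is a discrete conformal factor $w$ on $\T_{(m)}$ such that

(a) $w*l_{st}$ is a PL metric with curvature (\ref{target}),

(b) every angle in $w*l_{st}$ is at least $1/24$, and

(c) $\sum_\tau\min\{1,|w(\tau)|\}^2\le C_P\,m$, where $C_P$ depends only on $P$.
\end{theorem}

Rescale so that the triangles of $\T_{(m)}$ have side $1$ and the hexagons have
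side $m$. Let $N$ be the number of corners. Define $\mu\in\R^V$ by $\mu_i=-\pi/3$
at $p,q,r$ and at the reflex corners, $\mu_i=\pi/3$ at the other convex corners,
and $\mu_i=0$ elsewhere. Then (\ref{target}) is the equation $F(u)=\mu$. The
boundary turns through $2\pi$, so there are six more convex corners than reflex
ones, and therefore $\mu\in X$.

We will bound the angles of every solution of
\begin{equation}\label{path}
F(u)=t\mu,\qquad u\in W,\quad 0\le t\le1,
\end{equation}
and then move $t$ from $0$ to $1$. In the next three lemmas, $u$ is any solution
of (\ref{path}), and ``$m$ large'' means larger than a number depending only on
$N$.

\subsection{The flux through level curves}

\begin{lemma}\label{energy}
For every bounded interval $I\subset\R$,
$$\sum_\tau|I\cap u(\tau)|\,\min\{1,|u(\tau)|\}\le2\pi N|I|.$$
\end{lemma}

\begin{proof}
For regular $s$ we have $\sum_\tau J_\tau(s)=\sum_{u_i>s}F_i(u)\le\pi N/3$.
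Integrate over $s\in I$ and use Lemma \ref{positive}.
\end{proof}

For regular $s$, the set $\{u=s\}$ meets each triangle either not at all or in
one segment joining two edges. Its components, the \emph{level curves}, are
therefore simple closed curves in the interior of $P$, or simple arcs meeting
$\partial P$ exactly at their end points.

\begin{lemma}\label{level}
Let $m$ be large, let $\tau_0$ be a triangle, and let $I\subset u(\tau_0)$ be an
interval of length $1/4$. Then for some regular $s\in I$, the curve $\gamma$ of
level $s$ that crosses $\tau_0$ satisfies
$$\sum_{\tau\cap\gamma\ne\emptyset}J_\tau(s)\le\frac\pi3.$$
\end{lemma}

\begin{proof}
Fix a vertex $x$ of $\tau_0$. We first show that $s$ can be chosen so that
$\gamma$ lies in the disk $|z-x|<m/2$. Suppose not. Then for every regular
$s\in I$, the curve $\gamma$ meets every circle $|z-x|=k$ with $k$ an integer and
$1\le k\le m/2$. Let $A_k$ be the set of triangles meeting this circle. The
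intervals $u(\tau)$, $\tau\in A_k$, cover all regular points of $I$. The
triangles of $A_k$ lie in an annulus of area $4\pi k$, so there are at most $30k$
of them. By the Cauchy-Schwarz inequality,
$$\sum_{\tau\in A_k}|I\cap u(\tau)|^2\ge\frac{|I|^2}{30k}=\frac1{480k}.$$
Each triangle belongs to at most two sets $A_k$, and
$|I\cap u(\tau)|\le\min\{1,|u(\tau)|\}$. So Lemma \ref{energy} gives
$\sum_{k\le m/2}1/k\le480\pi N$, which is false for large $m$.

The curve $\gamma$ so obtained divides $P$ into two parts, and one of them, $P'$,
contains at most one corner. Indeed, if $\gamma$ is closed, take its inside. If
$\gamma$ is an arc, its end points are less than $m$ apart. Disjoint edges of the
hexagonal tiling are at least $m$ apart, so the end points lie on the same side
of $P$ or on adjacent sides. Hence one of the two arcs of $\partial P$ between
them contains at most one corner, and we take the part bounded by this arc and
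$\gamma$.

Summing (\ref{path}) over the vertices in $P'$ gives
$$\sum_\tau\ \sum_{i\in\tau\cap P'}\Big(\theta_i^\tau-\frac\pi3\Big)
=t\sum_{i\in P'}\mu_i\in\Big[-\frac\pi3,\frac\pi3\Big].$$
A triangle disjoint from $\gamma$ has all or none of its vertices in $P'$, and
contributes zero. In a triangle crossed by $\gamma$, the vertices in $P'$ are
either those with $u_i>s$ or those with $u_i<s$. The same alternative holds all
along $\gamma$, because consecutive triangles share an edge crossed by $\gamma$.
So the left side is $\pm\sum_{\tau\cap\gamma\ne\emptyset}J_\tau(s)$, and the lemma
follows.
\end{proof}

\subsection{An angle estimate}

\begin{lemma}\label{angle}
If $m$ is large, every angle of $(-u)*l_{st}$ is at least $1/24$.
\end{lemma}

\begin{proof}
Take a triangle $\tau$, labelled as in (\ref{flux}).

Suppose first that $u_2-u_1\ge1/4$, and apply Lemma \ref{level} with
$I\subset[u_1,u_2]$. The curve $\gamma$ crosses the edges $12$ and $13$, and the
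image under $u$ of each of them contains $I$. Since $P$ has no angle $\pi/3$, one
of these edges is shared with a second triangle $\tau'$. Then
$|u(\tau')|\ge1/4$, so $J_{\tau'}(s)\ge1/24$ by Lemma \ref{positive}. All fluxes
are non-negative, and therefore
$$\Big(\frac\pi3-\theta_1\Big)+\frac1{24}\le J_\tau(s)+J_{\tau'}(s)\le\frac\pi3.$$
Thus $\theta_1\ge1/24$.

Now suppose that $u_2-u_1<1/4$. We claim that $\theta_3\le2\pi/3$. Otherwise
$c^2>a^2+b^2+ab\ge3a^2$, so $u_3-u_1>\ln\sqrt3>1/2$ and $u_3-u_2>1/4$. Lemma
\ref{level} with $I\subset[u_2,u_3]$ then gives
$\theta_3-\pi/3=J_\tau(s)\le\pi/3$, a contradiction. By the claim,
$\pi/6\le\theta_2\le\pi/2$. Hence
$$\theta_1\ge\sin\theta_1=e^{u_1-u_2}\sin\theta_2\ge\tfrac12e^{-1/4}>\tfrac1{24}.
\qedhere$$
\end{proof}

\subsection{A proof of Theorem \ref{exist}}

Let $W_0$ be the set of $u\in W\cap X$ for which all angles are at least $1/24$.
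By the Sine Law, every $u\in W_0$ satisfies
\begin{equation}\label{lip}
|u_i-u_j|\le-\ln\sin(1/24)\qquad\text{on every edge } ij.
\end{equation}
So $W_0$ is bounded. It is also closed, since triangles with angles at least
$1/24$ have non-degenerate limits. Hence $W_0$ is compact.

Fix a large $m$ and let $S=\{t\in[0,1]:t\mu\in F(W\cap X)\}$. This set contains
$0$, since $F(0)=0$, and it is open in $[0,1]$ by Lemma \ref{local}. By Lemma
\ref{angle} it equals $\{t\in[0,1]:t\mu\in F(W_0)\}$, so it is closed. Therefore
$1\in S$, and there is $u\in W_0$ with $F(u)=\mu$. The factor $w=-u$ satisfies (a)
and (b).

Any two vertices of $\T_{(m)}$ are joined by a path of $O(m)$ edges, with a
constant depending only on $P$. So $|u(P)|=O(m)$ by (\ref{lip}), and Lemma
\ref{energy} with $I=u(P)$ gives (c). \qed

\section{A proof of the convergence theorem}

We recall the two classical results that will be used. The first combines the
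compactness of normalized quasiconformal maps \cite[Chapter II, \S5]{LV} with the
convergence theorem for complex dilatations \cite[Chapter IV, Theorem 5.2]{LV}.

\begin{theorem}\label{qc}
Let $h_m$ be $Q$-quasiconformal homeomorphisms of the Riemann sphere fixing
$0,1,\infty$, with $Q$ independent of $m$. If their complex dilatations tend to
zero almost everywhere, then $h_m$ tends to the identity uniformly in the
spherical metric.
\end{theorem}

Closed sets $E_n\subset\C$ are \emph{uniformly locally connected} if for every
$\epsilon>0$ there is $\delta>0$ such that, for all $n$, any two points of $E_n$
at distance less than $\delta$ lie in a continuum in $E_n$ of diameter less than
$\epsilon$. The second result is Carath\'eodory's kernel theorem together with
its boundary version \cite[Theorem 1.8 and Corollary 2.4]{Po}. Here $\D$ is the
open unit disk.

\begin{theorem}\label{kernel}
Let $G_n\subset\Omega$ be Jordan domains containing a point $z_0$, such that each
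compact subset of the Jordan domain $\Omega$ lies in $G_n$ for large $n$. Let
$\phi_n:\D\to G_n$ and $\phi:\D\to\Omega$ be the conformal maps taking $0$ to
$z_0$ with positive derivative at $0$. If the sets $\C-G_n$ are uniformly locally
connected, then $\phi_n\to\phi$ uniformly on $\overline\D$.
\end{theorem}

\subsection{Convergence on a fixed polygon}

\begin{proposition}\label{fixed}
Let $P,p,q,r$ be as in Theorem \ref{exist}. As $m\to\infty$, the discrete
uniformization maps $f_{(m)}$ of $(P,\T_{(m)},l_{st},(p,q,r))$ converge uniformly
on $P$ to the Riemann mapping $g_P:P\to\Delta$ taking $p,q,r$ to $A,B,C$.
\end{proposition}

\begin{proof}
By Theorem \ref{exist}(a) and (b), $f_{(m)}$ exists for large $m$ and is
$Q$-quasiconformal for an absolute constant $Q$. Fix $\delta>0$. The triangulation
$\T_{(m)}$ has at least $6m^2$ triangles, all of the same area, and by Theorem
\ref{exist}(c) only $O(m)$ of them have $|w(\tau)|>\delta$. Each of the others is
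mapped linearly onto a triangle whose side ratios are at most $e^\delta$. Hence
the complex dilatation of $f_{(m)}$ tends to zero in measure. Every subsequence
thus has a further subsequence along which it tends to zero almost everywhere.

The homeomorphisms $f_{(m)}\circ g_P^{-1}$ of $\Delta$ fix $A,B,C$. Conjugate them
by a conformal map of $\Delta$ onto the closed upper half-plane taking the
vertices to $0,1,\infty$ in some order, and extend by reflection. Theorem \ref{qc}
shows that $f_{(m)}\circ g_P^{-1}$ tends uniformly to the identity along each of
the subsequences above. It therefore does so along the whole sequence.
\end{proof}

\subsection{A proof of Theorem \ref{conv}}

Fix $z_0\in\Omega$. Tile the plane by closed regular hexagons of diameter $1/n$,
and take the union of those contained in $\Omega$. For large $n$, let $\Omega_n$
be the component of this union that contains $z_0$. Every compact subset of
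$\Omega$ lies in a connected one containing $z_0$, and hence in
$\operatorname{int}\Omega_n$ for large $n$. Exactly three hexagons meet at a vertex
of the tiling, so $\partial\Omega_n$ consists of disjoint simple closed curves.
Since $\Omega$ is simply connected, all hexagons inside the outer curve lie in
$\Omega$, and so in $\Omega_n$. Thus $\Omega_n$ is a honeycomb polygon.

\smallskip
{\bf Claim.} The sets $E_n=\C-\operatorname{int}\Omega_n$ are uniformly locally
connected.

\smallskip
Each point of $\partial\Omega_n$ lies in a hexagon contained in $E_n$. By the
definition of $\Omega_n$, this hexagon is not contained in $\Omega$, so it meets
$\partial\Omega$. Given $\epsilon>0$, choose $\delta<\epsilon/4$ so that points of
$\partial\Omega$ less than $3\delta$ apart are joined in $\partial\Omega$ by an arc
of diameter less than $\epsilon/4$. Let $1/n<\delta$ and let $x,y\in E_n$ with
$|x-y|<\delta$. If the segment $[x,y]$ lies in $E_n$, we are done. Otherwise,
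follow it from each end until it first meets $\partial\Omega_n$, continue through
a hexagon as above to $\partial\Omega$, and join the two points reached by a small
arc of $\partial\Omega$. This gives a continuum in $E_n$ of diameter less than
$\epsilon$. The finitely many remaining $E_n$ are exteriors of polygons and are
covered by decreasing $\delta$. This proves the claim.

\smallskip
By Theorem \ref{kernel}, the normalized conformal maps
$\phi_n:\overline\D\to\Omega_n$ converge uniformly to
$\phi:\overline\D\to\overline\Omega$. Six consecutive reflex corners would close
$\partial\Omega_n$ up around a single hexagon outside $\Omega_n$, which is
impossible. So every point of $\partial\Omega_n$ is within $3/n$ of a convex
corner. Choose convex corners $p_n,q_n,r_n$ this close to the images of $p,q,r$
under $\phi_n\circ\phi^{-1}$. Then $(p_n,q_n,r_n)\to(p,q,r)$.

Uniform convergence gives $\phi(\phi_n^{-1}(p_n))\to p$, so
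$\phi_n^{-1}(p_n)\to\phi^{-1}(p)$, and likewise for $q$ and $r$. Hence, for large
$n$, there is a M\"obius automorphism $M_n$ of $\D$ taking $\phi^{-1}(p)$,
$\phi^{-1}(q)$, $\phi^{-1}(r)$ to $\phi_n^{-1}(p_n)$, $\phi_n^{-1}(q_n)$,
$\phi_n^{-1}(r_n)$, and $M_n$ tends to the identity uniformly on $\overline\D$. The
Riemann mapping $g_n:\Omega_n\to\Delta$ for the marked points $p_n,q_n,r_n$
therefore satisfies
$$g_n^{-1}=\phi_n\circ M_n\circ\phi^{-1}\circ g^{-1}\longrightarrow g^{-1}
\qquad\text{uniformly on }\Delta.$$
Composing with the uniformly continuous map $g$ gives
$\sup_{\Omega_n}|g_n-g|\to0$.

By Proposition \ref{fixed}, $\Omega_n$ has an equilateral triangulation $\T_n$
whose discrete uniformization map $f_n$ exists and satisfies $|f_n-g_n|<1/n$.
Thus $\sup_{\Omega_n}|f_n-g|\to0$. For $\zeta=f_n(z)$ we have
$$f_n^{-1}(\zeta)-g^{-1}(\zeta)=g^{-1}(g(z))-g^{-1}(f_n(z)),$$
so $f_n^{-1}\to g^{-1}$ uniformly on $\Delta$ as well. This is (b). Finally, each
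$\Omega_n$ is a compact subset of $\Omega$, so we may pass to a subsequence with
$\Omega_n\subset\Omega_{n+1}$. Its union is $\Omega$, which gives (a). \qed

\end{document}
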